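\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\G{\mathrm G}
\newcommand\g{\mathfrak g}
\newcommand\Kclass{{\overline{\mathfrak s}}}
\newcommand\mcB{\mathcal B}
\newcommand\mcH{\mathcal H}
\newcommand\mcP{\mathcal P}
\newcommand\mcZ{\mathcal Z}
\newcommand\one{\mathbf 1}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\val{val}
\DeclareMathOperator\vol{vol}

\begin{document}

\title[The Bernstein projector as an orthogonal sum]
{The Bernstein projector of a weak associate class
as an orthogonal sum of Moy--Prasad idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
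Let $\G$ be a connected reductive group over a $p$-adic field of
characteristic zero, with $p$ large, and let $\Kclass$ be the set of good
types in a weak associate class of unrefined minimal $K$-types of depth
$r>0$. Y.~Kim, L.~Spice and S.~Varma proved that the Bernstein projector
$E_\Kclass$ is supported on the Moy--Prasad domain $G_r$, where the
logarithm identifies it with the inverse Fourier transform of the
characteristic function of a subset $\g_\Kclass$ of the Lie algebra.
We give a short proof, under fewer hypotheses. A nearest-point construction
in the building cuts $\g_\Kclass$ into disjoint Moy--Prasad cosets, and
Parseval's identity on the Lie algebra shows that $E_\Kclass$ is the sum of
the corresponding idempotents. We use no character expansion, no
Euler--Poincar\'e formula, and no Plancherel formula for the group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a finite extension of $\mathbb Q_p$ and $\G$ is a
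connected reductive $F$-group. We write $G$ and $\g$ for the rational
points of $\G$ and of its Lie algebra, $\tilde G$ for the set of classes of
irreducible smooth representations of $G$, and $\mcZ(\G)$ for the Bernstein
center. Section~\ref{sec: prelim} supplies the definitions that we pass
over here.

Fix $r>0$. An unrefined minimal $K$-type of depth $r$
\cite[Section 3.4]{MP96} is a character of a Moy--Prasad quotient
$G_{x,r}/G_{x,r+}$ whose dual blob, a coset in
$\g_{x,-r}/\g_{x,(-r)+}$, is free of nilpotent elements. Two types are
associate when the dual blob of one meets a conjugate of the dual blob of
the other, and J.-L.~Kim \cite{Kim04} calls the equivalence relation so
generated weak associativity. Let $\Kclass$ be the set of good types in one
equivalence class. It gives rise to the union $\g_\Kclass\subset\g$ of the
dual blobs of its members, and to the set
$\tilde G_\Kclass\subset\tilde G$ of representations that contain one of
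its members.

R.~Bezrukavnikov, D.~Kazhdan and Y.~Varshavsky \cite{BKV16} described the
projector onto the representations of depth at most $r$ by a Fourier
transform on the Lie algebra. Y.~Kim, L.~Spice and S.~Varma
\cite[Theorem 1.1]{KSV20} found the corresponding description of the
projector onto $\tilde G_\Kclass$. Our purpose is to give a simple proof of
their theorem, in the following form.

\begin{thm}\label{thm: main}
Assume \cite[Hypothesis 2.1]{KSV20} for $r$
\textup(see Subsection \ref{subsec: hyp}\textup), and let $\Kclass$ be as
above. There is a unique $E_\Kclass\in\mcZ(\G)$ that acts by $1$ on the
members of $\tilde G_\Kclass$ and by $0$ on all other members of
$\tilde G$. It has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{thm: support} The distribution $E_\Kclass$ is supported on $G_r$.
\item\label{thm: log} The push-forward $\log_!(E_\Kclass|_{G_r})$ is the
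restriction to $\g_r$ of the inverse Fourier transform of
$\one_{\g_\Kclass}$.
\end{enumerate}
\end{thm}

The original statement also assumes \cite[Hypotheses 4.2 and 4.10]{KSV20},
which concern semisimple descent and asymptotic expansions. We do not need
them.

The proof rests on two observations. First, $\g_{-r}$ is a \emph{disjoint}
union of cosets $Y+\g_{x,(-r)+}$: for each $Y$, among the points $x$ with
$Y\in\g_{x,-r}$, choose the one nearest to a fixed base point. Second, the
idempotents $e_C$ of the characters with dual blobs $C$ satisfy
\[
\|e_C*e_D\|^2=\vol(C\cap D)
\]
in $L^2(G)$. Disjoint cosets therefore give orthogonal idempotents, and a
comparison of volumes shows that the cosets of the partition suffice:
\begin{equation}\label{eqn: intro}
E_\Kclass=\sum_C e_C\,dg,
\end{equation}
where $C$ runs over the cosets of the partition that lie in $\g_\Kclass$.
Each $e_C$ is supported in $G_r$ and corresponds under the logarithm to the
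inverse Fourier transform of $\one_C$. So \ref{thm: support} and
\ref{thm: log} follow together.

In \cite{KSV20}, part \ref{thm: log} is deduced from
\cite[Theorem 3.3.1]{Kim04}, which depends on the Plancherel formula for
$G$ and the character expansions of \cite{KM03}. Part \ref{thm: support} is
deduced from the expansions about other semisimple elements in
\cite{Spi18}. A second approach to statements of this kind goes through
Euler--Poincar\'e formulas. It was introduced in \cite{BKV16}, following
\cite{MS10}, and extended to finer projectors by A.~Moy and G.~Savin
\cite{MS20} and by S.~Bhattacharya and T.-H.~Chen \cite{BC25}. Recently
Bhattacharya and S.~Li \cite{BL26} gave Fourier-transform descriptions of
the projectors of \cite{BC25}. The main work in that approach is to prove
that alternating sums over convex subcomplexes of a subdivided building
stabilize, and to identify their limit \cite[Sections 4--6]{BKV16}. The sum
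\eqref{eqn: intro} has no signs and involves no subdivision, and its
convergence is a matter of compactness. We use none of the results just
mentioned.

Several ideas below have precedents. The dictionary between characters and
cosets, including the fact that two characters agree on the intersection of
their domains exactly when their cosets meet, goes back to R.~Howe
\cite{How77} and to Moy and G.~Prasad \cite{MP94}. The distance from a base
point is used to organize the building in \cite{BS20}. Our choice of a
nearest point is analogous to G.~Kempf's choice of an optimal cocharacter
\cite{Kem78}, and the partition to the resulting stratification
\cite{Hes79}. To our knowledge, the partition and the formula
\eqref{eqn: intro} are new.

\section{Notation and preliminaries}\label{sec: prelim}

\subsection{The building and the depth function}\label{subsec: building}

Let $\mcB=\mcB(\G)$ be the enlarged Bruhat--Tits building, with a standard
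invariant metric $\dist$. It is a complete CAT(0) space in which any two
points lie in an apartment. In particular, the distance from a given point
is convex along geodesics, and attains its minimum on a nonempty closed
convex set at exactly one point
\cite[Propositions II.2.2 and II.2.4]{BH99}. We fix a base point
$o\in\mcB$.

We use the usual notation $\g_{x,s}$, $\g_{x,s+}$, $G_{x,s}$, $G_{x,s+}$
for the Moy--Prasad filtrations, normalized by
$\val(F^\times)=\mathbb Z$. Omitting $x$ means taking the union over
$x\in\mcB$. The sets $\g_s$ and $G_r$ are open and closed
\cite[Corollaries 3.4.3 and 3.7.21]{AD02}.

For $0\ne Y\in\g$, let $d_x(Y)$ be the largest $s$ with $Y\in\g_{x,s}$, and
put $d_x(0)=\infty$. On the apartment of a maximal split torus, the
filtrations are defined weight space by weight space: if $Y=\sum_aY_a$ is
the weight decomposition, then
$d_{x+v}(Y)=\min_a\bigl(d_x(Y_a)+a(v)\bigr)$. Hence, for $Y\neq0$, the
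function $x\mapsto d_x(Y)$ is Lipschitz on $\mcB$ and concave along
geodesics. It follows that
\[
\mcB(Y):=\{x\in\mcB\mid Y\in\g_{x,-r}\}
\]
is closed and convex for every $Y\in\g$. Applying continuity to a basis of
the lattice $\g_{x,(-r)+}$, we also see that
\begin{equation}\label{eqn: nearby}
\g_{x,(-r)+}\subset\g_{z,(-r)+}
\quad\text{for all $z$ sufficiently close to $x$.}
\end{equation}

\subsection{The Fourier transform and the logarithm}\label{subsec: hyp}

Fix a character $\Lambda$ of $F$ whose kernel contains the maximal ideal
but not the ring of integers. From now on we assume
\cite[Hypothesis 2.1]{KSV20}, a form of \cite[Hypothesis 1.3.6]{Kim04} that
holds once $p$ is large in terms of the absolute root datum of $\G$ and the
ramification of $F/\mathbb Q_p$. Apart from the facts about good elements
quoted in Subsection \ref{subsec: good}, we use only the following parts of
it.
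\begin{enumerate}[label=(H\arabic*)]
\item\label{hyp: form} There is a nondegenerate, invariant, symmetric
bilinear form $B$ on $\g$ such that, for all $x$ and $s$, the lattices
$\g_{x,s}$ and $\g_{x,(-s)+}$ are each other's annihilators under
$\Lambda\circ B$.
\item\label{hyp: exp} In a fixed faithful representation of $\G$, the
exponential series converges on $\g_r$. It defines an equivariant analytic
isomorphism $\exp\colon\g_r\to G_r$, with inverse $\log$, that carries
$\g_{x,s}$ onto $G_{x,s}$ for all $x$ and all $s\ge r$.
\item\label{hyp: MP} For all $x$, the logarithm induces a group isomorphism
$G_{x,r}/G_{x,r+}\to\g_{x,r}/\g_{x,r+}$.
\end{enumerate}

Give $\g$ the Haar measure $dX$ that is self-dual for $\Lambda\circ B$. The
inverse Fourier transform of $\phi\in C_c^\infty(\g)$ is
\[
\check\phi(X)=\int_\g\phi(Y)\Lambda(-B(X,Y))\,dY,
\]
and that of a distribution $T$ is $\phi\mapsto T(\check\phi)$. This is the
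normalization of \cite{KSV20}. Give $G$ the Haar measure $dg$ that agrees
with $dX$ on the tangent space at $1$. We include a proof of the following
standard fact.

\begin{lm}\label{lm: measure}
The map $\exp\colon\g_r\to G_r$ carries $dX$ to $dg$.
\end{lm}

\begin{proof}
After left translation to the identity, the differential of $\exp$ at
$X\in\g_r$ is $\sum_{n\ge0}(-\ad X)^n/(n+1)!$. Put $c=\val(p)/(p-1)$. The
exponential series converges at the matrix $X$, so the eigenvalues of $X$
have valuation greater than $c$. Each eigenvalue $\lambda$ of $\ad X$ is a
difference of two of these, so $\val(\lambda)>c$. Since
$\val((n+1)!)\le nc$, the sum $\sum_{n\ge0}(-\lambda)^n/(n+1)!$ is a unit.
Thus the Jacobian has absolute value $1$.
\end{proof}

Put $\mcH=C_c^\infty(G)$. For $f\in\mcH$, let $f^\flat$ be the function on
$\g$ that equals $f\circ\exp$ on $\g_r$ and vanishes elsewhere. It belongs
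to $C_c^\infty(\g)$, because $G_r$ is closed and $\g_r$ is open.

\subsection{Dual blobs and their idempotents}\label{subsec: blobs}

By an \emph{$r$-coset} we mean a set $Y+\g_{x,(-r)+}$ with $x\in\mcB$ and
$Y\in\g_{x,-r}$; it may contain nilpotent elements. By \ref{hyp: form} and
\ref{hyp: MP}, it determines a character
$g\mapsto\Lambda(B(Y,\log g))$ of $G_{x,r}$, and is called the dual blob of
that character. Likewise, for $s\ge r$, the lattice $L_s:=\g_{o,(-s)+}$ is
the dual blob of the trivial character of $G_{o,s}$.

Let $C$ be a set of either kind, and let $\chi$ be the corresponding
character of $K=G_{x,s}$. (Here $s=r$ in the first case, and $x=o$ in the
second.) Put
\[
e_C=\vol(K)^{-1}\,\overline\chi\cdot\one_K\in\mcH .
\]
This is a self-adjoint idempotent supported in $G_r$. A smooth
representation $\pi$ contains $(K,\chi)$ if and only if $\pi(e_C)\ne0$.
Lemma \ref{lm: measure} and self-duality give
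$\vol(K)=\vol(\g_{x,s})=\vol(\g_{x,(-s)+})^{-1}$, so integrating over $C$
yields
\begin{equation}\label{eqn: flat}
e_C^\flat=\check\one_C .
\end{equation}
In particular, $e_C$ depends only on the set $C$.

\begin{df}
A subset $S\subset\g_{-r}$ is \emph{saturated} if it contains every
$r$-coset that it meets. For such a set, $\tilde G_S$ consists of the
$\pi\in\tilde G$ such that $\pi(e_D)\ne0$ for some $r$-coset $D\subset S$.
\end{df}

\subsection{Good cosets and weak associativity}\label{subsec: good}

An element $\Gamma\in\g$ is good of depth $-r$ if it lies in
$\mathfrak t_{-r}\setminus\mathfrak t_{(-r)+}$ for a tame maximal torus
$\mathrm T$, and $d\alpha(\Gamma)$ is zero or has valuation $-r$ for every
absolute root $\alpha$ of $\mathrm T$. Let $\G'$ be its centralizer, and
regard $\mcB(\G')$ as a subset of $\mcB$. The sets $\Gamma+\g_{y,(-r)+}$
with $y\in\mcB(\G')$ are the good cosets of depth $-r$. They are $r$-cosets
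without nilpotent elements, and the types of which they are the dual blobs
are the good types of depth $r$. We quote two structural facts about
$\Gamma$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{good: building} We have $\mcB(\Gamma)=\mcB(\G')$, and
$\mcB(\Gamma+N)\subset\mcB(\G')$ for all $N\in\g'_{(-r)+}$
\cite[Theorem 2.3.1 and Lemma 2.3.3]{KM03}.
\item\label{good: conj} For $y\in\mcB(\G')$, we have
$\Gamma+\g_{y,(-r)+}=\Ad(G_{y,0+})(\Gamma+\g'_{y,(-r)+})$
\cite[Section 2.3]{Adl98}, \cite[Section 2.3]{KM03}.
\end{enumerate}

The next lemma is the only place where goodness plays a role. It is close
to \cite[Lemma 1.4.2]{Kim04} and \cite[Lemma 2.4.11]{KM03}, and its proof
is the familiar one of moving a point slightly in the building.

\begin{lm}\label{lm: good}
The set $S=\g_\Kclass$ is $G$-invariant and saturated, and
$\tilde G_S=\tilde G_\Kclass$.
\end{lm}

\begin{proof}
Invariance holds because conjugate types are associate. Suppose that an
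$r$-coset $C=Y+\g_{x,(-r)+}$ meets the dual blob $\Gamma+\g_{y,(-r)+}$ of a
member of $\Kclass$, and take $Y$ in the intersection. By \ref{good: conj},
after replacing $\Gamma$ by a $G_{y,0+}$-conjugate, we have $Y=\Gamma+N$
with $N\in\g'_{y,(-r)+}$. By \ref{good: building}, the point $x$ lies in
the convex set $\mcB(\G')=\mcB(\Gamma)$, and so does the segment $[x,y]$.

Now $d_x(N)=d_x(Y-\Gamma)\ge-r$ and $d_y(N)>-r$. By concavity and
\eqref{eqn: nearby}, there is a point $z\in[x,y]$ such that
$\g_{z,(-r)+}$ contains both $N$ and $\g_{x,(-r)+}$. Then
\[
C\subset Y+\g_{z,(-r)+}=\Gamma+\g_{z,(-r)+}=:D .
\]
The coset $D$ is good and meets $\Gamma+\g_{y,(-r)+}$, so it is the dual
blob of a member of $\Kclass$. Thus $C\subset S$, and $S$ is saturated.

Taking annihilators shows that $G_{z,r}\subset G_{x,r}$, and the character
attached to $D$ is the restriction of the one attached to $C$. Hence
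$\pi(e_C)\ne0$ implies $\pi(e_D)\ne0$. This proves
$\tilde G_S\subset\tilde G_\Kclass$, and the reverse inclusion is clear.
\end{proof}

\subsection{The Bernstein center}\label{subsec: center}

We need only the following formal properties of $\mcZ(\G)$; see
\cite{Ber84} or \cite[Section 1.3]{BKV16}. Its elements are the invariant
distributions $E$ with $E*\mcH\subset\mcH$. Every linear endomorphism of
$\mcH$ that commutes with left and right translations is $f\mapsto E*f$ for
a unique such $E$, and $E(f)=(E*f^\vee)(1)$, where $f^\vee(g)=f(g^{-1})$.
On a smooth representation $\pi$, the element $E$ acts by a
$G$-endomorphism $\pi(E)$ satisfying $\pi(E)\pi(f)=\pi(E*f)$. For
irreducible $\pi$ this is a scalar, and these scalars determine $E$.

\section{The two ingredients --- a partition and an inner product}

\subsection{A partition of $\g_{-r}$ into cosets}

For $Y\in\g_{-r}$, the closed convex set $\mcB(Y)$ is nonempty. Let $x(Y)$
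be its point nearest to $o$, and put $C(Y)=Y+\g_{x(Y),(-r)+}$.

\begin{lm}\label{lm: partition}
The $r$-cosets $C(Y)$ form a partition $\mcP$ of $\g_{-r}$.
\end{lm}

\begin{proof}
Let $Y'\in C(Y)$, and put $x=x(Y)$ and $x'=x(Y')$. It is enough to show
that $x'=x$, for then $C(Y')=C(Y)$. Suppose that $x'\neq x$. Since
$x\in\mcB(Y')$, we have $\dist(o,x')<\dist(o,x)$. By convexity, every point
$z\ne x$ of $[x,x']$ lies in $\mcB(Y')$ and is strictly nearer to $o$ than
$x$ is. If $z$ is close enough to $x$, then $Y-Y'\in\g_{z,(-r)+}$ by
\eqref{eqn: nearby}, so $z$ lies in $\mcB(Y)$ as well. This contradicts the
choice of $x$.
\end{proof}

\subsection{Products of idempotents}

Equip $\mcH$ with the inner product of $L^2(G)$. Convolution by $e_C$, on
either side, is then an orthogonal projection.

\begin{lm}\label{lm: Parseval}
If each of $C$ and $D$ is an $r$-coset or one of the lattices $L_s$, then
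\[
\|e_C*e_D\|^2=\vol(C\cap D).
\]
In particular, $\|e_D\|^2=\vol(D)$, and $e_C*e_D=0$ if $C\cap D=\emptyset$.
\end{lm}

\begin{proof}
We have
\[
\|e_C*e_D\|^2=\langle e_C*e_D,e_D\rangle=\langle e_C,e_D\rangle
=\langle\check\one_C,\check\one_D\rangle=\langle\one_C,\one_D\rangle .
\]
The first equality holds because left convolution by $e_C$ is an orthogonal
projection, and the second because right convolution by $e_D$ is one. The
third follows from Lemma \ref{lm: measure} and \eqref{eqn: flat}, and the
fourth is Parseval's identity on $\g$.
\end{proof}

\section{The proof of Theorem \ref{thm: main} ---
the projector as an orthogonal sum}

\subsection{The projector attached to a saturated set}

A saturated set $S$ is the disjoint union of the members of
$\mcP_S:=\{C\in\mcP\mid C\subset S\}$.

\begin{thm}\label{thm: general}
Let $S\subset\g_{-r}$ be $G$-invariant and saturated. There is an element
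$E_S\in\mcZ(\G)$ such that
\[
E_S*f=\sum_{C\in\mcP_S}e_C*f\qquad(f\in\mcH),
\]
the sum having finitely many nonzero terms. It acts by $1$ on $\tilde G_S$
and by $0$ on $\tilde G\setminus\tilde G_S$, and
\begin{equation}\label{eqn: formula}
E_S(f)=\int_S\check\phi(Y)\,dY\qquad(f\in\mcH,\ \phi=f^\flat).
\end{equation}
\end{thm}

\begin{proof}
\emph{The sum is finite.} The set $S$ is closed, because $\g_{-r}$ is
closed and $\g_{-r}\setminus S$ is a union of members of $\mcP$, which are
open. Given $f\in\mcH$, choose $s\ge r$ with $e_{L_s}*f=f$. The compact set
$S\cap L_s$ is covered by the disjoint open sets $C\in\mcP_S$, so it meets
only finitely many of them. For all the others,
$e_C*f=e_C*e_{L_s}*f=0$ by Lemma \ref{lm: Parseval}. We may therefore
define
\[
\Pi f=\sum_{C\in\mcP_S}e_C*f .
\]
By the same lemma, the idempotents in this sum annihilate one another, so
$\Pi$ is an orthogonal projection of $\mcH$. It commutes with right
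translation and right convolution.

\emph{The sum is central.} For any $r$-coset $D\subset S$,
Lemma \ref{lm: Parseval} gives
\[
\|\Pi e_D\|^2=\sum_{C\in\mcP_S}\|e_C*e_D\|^2
=\sum_{C\in\mcP_S}\vol(C\cap D)=\vol(D)=\|e_D\|^2 .
\]
Since $\Pi$ is an orthogonal projection, this forces
\begin{equation}\label{eqn: complete}
\Pi e_D=e_D .
\end{equation}
Hence the image of $\Pi$ is $I=\sum_De_D*\mcH$, where $D$ runs over
\emph{all} $r$-cosets in $S$. Left translation by $g\in G$ carries
$e_D*\mcH$ onto $e_{\Ad(g)D}*\mcH$, so it preserves $I$. Being unitary, it
also preserves $I^\perp=\ker\Pi$, and so it commutes with $\Pi$. By
Subsection \ref{subsec: center}, $\Pi$ is convolution by an element
$E_S\in\mcZ(\G)$.

\emph{The action on $\tilde G$.} If $\pi\notin\tilde G_S$, then
$\pi(E_S)\pi(f)=\sum_{C\in\mcP_S}\pi(e_C)\pi(f)=0$ for all $f\in\mcH$, so
$\pi(E_S)=0$. If $\pi\in\tilde G_S$, choose an $r$-coset $D\subset S$ with
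$\pi(e_D)\ne0$. By \eqref{eqn: complete} we have
$\pi(E_S)\pi(e_D)=\pi(e_D)$, so the scalar $\pi(E_S)$ is $1$.

\emph{The formula.} Using Lemma \ref{lm: measure} and \eqref{eqn: flat},
we find
\[
E_S(f)=(\Pi f^\vee)(1)
=\sum_{C\in\mcP_S}\int_Ge_C\,f\,dg
=\sum_{C\in\mcP_S}\int_\g\check\one_C\,\phi\,dX
=\sum_{C\in\mcP_S}\int_C\check\phi\,dY .
\]
The last sum is $\int_S\check\phi\,dY$.
\end{proof}

\subsection{The projector attached to a weak associate class}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Lemma \ref{lm: good}, Theorem \ref{thm: general} applies to
$S=\g_\Kclass$, and $E_S$ acts on $\tilde G$ in the way prescribed for
$E_\Kclass$. Since this action determines an element of $\mcZ(\G)$, the
projector $E_\Kclass$ exists, is unique, and equals $E_S$.

If $f\in\mcH$ vanishes on $G_r$, then $f^\flat=0$, so $E_\Kclass(f)=0$ by
\eqref{eqn: formula}. This is \ref{thm: support}. If
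$\phi\in C_c^\infty(\g_r)$, then $(\phi\circ\log)^\flat=\phi$, so
\eqref{eqn: formula} gives
$E_\Kclass(\phi\circ\log)=\int_{\g_\Kclass}\check\phi\,dY$. This is
\ref{thm: log}.
\end{proof}

\begin{remark}
Theorem \ref{thm: general} uses only \ref{hyp: form}--\ref{hyp: MP}. It
also shows that, for every smooth representation $(\pi,V)$,
\[
\pi(E_S)V=\bigoplus_{C\in\mcP_S}\pi(e_C)V .
\]
The summands depend on the base point $o$, but their sum does not. For
$S=\g_{-r}$, the set $\tilde G_S$ consists of the representations of depth
at most $r$. Under these hypotheses, we thus obtain the depth-$r$ projector
of \cite{BKV16} as a sum of mutually orthogonal idempotents.
\end{remark}

\end{document}
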